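\documentclass[a4paper,11pt]{amsart}

\usepackage[top=30truemm,bottom=25truemm,left=35truemm,right=35truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[An elementary proof of the failure of the PIA conjecture]
{An elementary proof of the failure of the PIA conjecture for minimal log discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{minimal log discrepancy, precise inversion of adjunction, hyperquotient singularities, logarithmic forms}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Nakamura and Shibata that disproves the PIA (precise inversion of adjunction) conjecture.
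We determine both minimal log discrepancies in their example without resolving singularities and without arc spaces.
\end{abstract}

\maketitle

\section{Introduction}

Inversion of adjunction recovers information on the singularities of a pair from its restriction to a divisor.
The PIA (precise inversion of adjunction) conjecture predicted that the minimal log discrepancy can be recovered in this way.
Over an algebraically closed field $k$ of characteristic zero, which we fix throughout, it has the following two formulations.

\begin{conj}[PIA conjecture, {\cite[17.3.1]{Kol92}, \cite[Conjecture 1.5]{EMY03}}]\label{conj:PIA}
Let $x$ be a closed point of a normal prime Cartier divisor $D$ on a normal variety $X$.
\begin{itemize}
\item[(i)] If $(X,\mathfrak a)$ is a log pair and the cosupport of the $\mathbb R$-ideal $\mathfrak a$ does not contain $D$, then
$\mld_x\bigl(X,\mathfrak a\mathcal O_X(-D)\bigr)=\mld_x(D,\mathfrak a\mathcal O_D)$.
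\item[(ii)] If $(X,\Delta)$ is a log pair and the support of the divisor $\Delta$ does not contain $D$, then
$\mld_x(X,D+\Delta)=\mld_x(D,\Delta|_D)$.
\end{itemize}
\end{conj}

Affirmative results include the following:
\begin{itemize}
\item[(\ref{conj:PIA}.1)]
$X$ is smooth (Ein, Musta\c{t}\u{a} and Yasuda \cite{EMY03}) or a local complete intersection (Ein and Musta\c{t}\u{a} \cite{EM04}).
\item[(\ref{conj:PIA}.2)]
$X$ has quotient singularities and $D$ is klt at $x$ (Nakamura and Shibata \cite{NS22,NS25}).
\item[(\ref{conj:PIA}.3)]
$\dim X=3$ (see \cite[Proposition 6.1]{NS24}) or $\dim X=4$ (Nakamura and Shibata \cite{NS26c}).
\end{itemize}
In every dimension at least five, however, Nakamura and Shibata found a counterexample.
Our aim is to simplify the proof of their theorem, which we now recall.

\begin{eg}[{\cite[Example 1.4]{NS24}}]\label{eg:main}
Fix an integer $n\ge0$ and a primitive cube root of unity $\xi\in k$, and put $N:=n+3$.
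The group $G$ of order three generated by
\[
\gamma:=\operatorname{diag}(1,\xi,\xi^2,\xi,\dots,\xi)\in\operatorname{GL}_N(k)
\]
acts on $R:=k[x_1,\dots,x_N]$ and fixes $f:=x_1^3+x_2^3+x_3^3$. Put
\begin{align*}
\overline A_n&:=\Spec R, & A_n&:=\overline A_n/G=\Spec R^G,\\
\overline B_n&:=\Spec\bigl(R/(f)\bigr), & B_n&:=\overline B_n/G=\Spec\bigl(R^G/(f)\bigr),
\end{align*}
and write $x_0\in B_n\subset A_n$ for the image of the origin.
\end{eg}

\begin{thm}[{\cite[Theorem 1.5]{NS24}}]\label{thm:main}
The varieties of Example \ref{eg:main} satisfy the following.
\begin{itemize}
\item[(1)] $\mld_{x_0}(A_n,B_n)\le1+\frac n3$.
\item[(2)] $\mld_{x_0}(B_n)=n$.
\item[(3)] For $n\ge2$ and $(X,D)=(A_n,B_n)$, Conjecture \ref{conj:PIA}(i) fails with $\mathfrak a=\mathcal O_{A_n}$, and Conjecture \ref{conj:PIA}(ii) fails with $\Delta=0$.
\end{itemize}
\end{thm}

The difficulty lies in the inequality $\mld_{x_0}(B_n)\ge n$, which concerns all divisors over $x_0$.
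The literature offers three routes to it.
\begin{itemize}
\item
The proof in \cite[Sections 3 and 4]{NS24} introduces virtually free actions, and shows by means of equivariant birational models that their quotients preserve minimal log discrepancies.
Virtual freeness is verified on a blow-up, and the minimal log discrepancy of $\overline B_n$ is then computed from the product formula of \cite{Amb99} and (\ref{conj:PIA}.1).
\item
One can instead compute on the resolution of $B_n$ given in \cite[Appendix A]{NS24} (cf.\ \cite[Section 3]{NS26b}).
For this, one blows up $\overline B_n$, checks smoothness and freeness of the lifted action, descends the discrepancy formula to the quotient, and applies the formula for minimal log discrepancies of log smooth pairs along the fiber.
\item
In \cite[Remark 4.2]{NS24}, the comparison of $B_n$ with $\overline B_n$ is deduced from the arc space formula of \cite[Theorem 4.8]{NS22}.
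This viewpoint is developed in \cite{NS26a}.
\end{itemize}

We work directly with an arbitrary divisor $E$ over $B_n$ with center $x_0$.
Consider the positive numbers $w_j:=\frac13\ord_E(x_j^3)$.
A wedge product of logarithmic differentials has at most a simple pole along $E$, and this gives
\[
a_E(B_n)\ge w_4+\dots+w_{n+3}. \tag{$\spadesuit$}
\]
If some $w_j$ were not an integer, the three terms of $x_1^3+x_2^3+x_3^3=0$ would have three different orders, which is impossible.
Hence each of the $n$ terms on the right is at least one.

The proof thus needs no resolution, no equivariant model, no comparison of minimal log discrepancies under quotients, and no known case of inversion of adjunction.
Its two ingredients have precedents.
The estimate on poles is classical.
The integrality of the $w_j$ is a valuative form of the observation in \cite[Remark 4.2]{NS24} that $x_1^3+tx_2^3+t^2x_3^3$ has no non-trivial zero over $k[[t]]$.
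Our contribution is to combine that observation with ($\spadesuit$), which replaces both the arc space formula and the computation on $\overline B_n$.
See Remark \ref{rmk:Newton} for related work on Newton polyhedra.

Section \ref{section:prelimi} fixes notation, and Section \ref{section:forms} proves the estimate on poles.
Theorem \ref{thm:main} is proved in Section \ref{section:proof}.
In Appendix \ref{section:exact}, the same argument yields the exact value of $\mld_{x_0}(A_n,B_n)$.

\section{Preliminaries}\label{section:prelimi}

\subsection{Notation}
Our terminology is that of \cite{Kol13}.
Let $X$ be a normal variety.
A \textit{divisor over $X$} is a prime divisor $E$ on a normal variety $Y$ with a proper birational morphism $h\colon Y\to X$, and its \textit{center} is $h(E)$.
We identify divisors that define the same valuation $\ord_E$ of $k(X)$.
For a non-zero rational differential form $\theta$ of top degree, $\dv_X(\theta)$ is its divisor on $X$, and $\ord_E(\theta)$ is the coefficient of $E$ in $\dv_Y(\theta)$.

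\subsection{Log pairs}
We only need pairs $(X,D)$ in which $X$ is normal and $\mathbb Q$-Gorenstein and $D$ is an effective Cartier divisor.
Taking $K_X=\dv_X(\theta)$ and $K_Y=\dv_Y(\theta)$, the definition of the \textit{log discrepancy} reads
\begin{equation}\label{eq:def}
a_E(X,D)=1+\ord_E(\theta)-\coeff_E h^*\bigl(\dv_X(\theta)+D\bigr).
\end{equation}
For $\dim X\ge2$, the \textit{minimal log discrepancy} $\mld_x(X,D)$ at a closed point $x$ is the infimum of $a_E(X,D)$ over all $E$ with center $x$.
By definition, it agrees with $\mld_x\bigl(X,\mathcal O_X(-D)\bigr)$.
We drop $D$ from the notation when $D=0$.

\section{Orders of differential forms}\label{section:forms}

The first part of the next lemma is the standard calculation behind the log canonicity of normal crossing pairs (cf.\ \cite[Corollary 2.11]{Kol13}), and it will give our lower bounds.
The second part is the equally standard case of equality, and it will give our upper bounds.

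\begin{lem}\label{lem:pole}
Let $X$ be a normal variety of dimension $m$, and let $g_1,\dots,g_m\in k(X)$ satisfy $\theta:=dg_1\wedge\dots\wedge dg_m\ne0$.
\begin{enumerate}
\item Every divisor $E$ over $X$ satisfies
\[
1+\ord_E(\theta)\ge\sum_{j=1}^m\ord_E(g_j).
\]
\item Suppose that $X=\Spec S$, where $S=\bigoplus_{e\in\mathbb Z_{\ge0}}S_e$ is graded with $S_0=k$ and $S_1\ne0$.
Then there is a divisor $E$ over $X$, centered at the vertex, such that $\ord_E(g)=\deg g$ for every non-zero homogeneous $g\in S$.
If the $g_j$ are homogeneous elements of $S$, then equality holds in (1) for this $E$.
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (1).
Let $t$ be a uniformizer at the generic point of $E$, and write $g_j=t^{e_j}u_j$ with units $u_j$.
Since $dt\wedge dt=0$, we have
\begin{equation}\label{eq:log}
\frac{\theta}{g_1\cdots g_m}
=\bigwedge_{j=1}^m\Bigl(e_j\frac{dt}{t}+\frac{du_j}{u_j}\Bigr)
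=\frac{dt}{t}\wedge\alpha+\beta,
\end{equation}
where $\alpha$ and $\beta$ are $\mathbb Z$-linear combinations of wedge products of the regular forms $du_j/u_j$.
This form has order at least $-1$ along $E$, which proves (1).

For (2), take $0\ne t\in S_1$, and let $L\subset k(X)$ be the field of ratios of homogeneous elements of equal degree.
Then $S_e\subset t^eL$, and $k(X)=L(t)$ with $t$ transcendental over $L$.
Thus $X$ is birational to $U\times\Spec k[t]$, where $U$ is a smooth variety of dimension $m-1$ with function field $L$.
The valuation of $E:=U\times\{0\}$ takes the value $e$ on $S_e\setminus\{0\}$, so $E$ is a divisor over $X$ centered at the vertex.
If the $g_j$ are homogeneous, then $u_j\in L$, and so $\alpha$ and $\beta$ in \eqref{eq:log} are rational forms on $U$ of degrees $m-1$ and $m$.
Hence $\beta=0$ and $\alpha\ne0$, and \eqref{eq:log} has order exactly $-1$ along $E$.
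\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

From now on we omit the subscript $n$.
Put $y_j:=x_j^3\in R^G$, so that $f=y_1+y_2+y_3$, and consider the forms
\[
\theta_A:=dy_1\wedge\dots\wedge dy_N\ \text{ on }A,\qquad
\theta_B:=dy_2\wedge\dots\wedge dy_N\ \text{ on }B.
\]
For a divisor $E$ over $A$ or $B$ with center $x_0$, we write
\[
w_j:=\tfrac13\ord_E(y_j)\in\tfrac13\mathbb Z_{>0},\qquad |w|:=w_1+\dots+w_N.
\]

\begin{lem}\label{lem:w}
Let $X$ be $A$ or $B$.
Then $X$ is normal and $\mathbb Q$-Gorenstein, and the following hold for every divisor $E$ over $X$ with center $x_0$.
\begin{enumerate}
\item $a_E(X)=1+\ord_E(\theta_X)-2|w|$.
\item Either all the $w_j$ are integers, or $w_1,w_2,w_3$ are pairwise distinct.
\end{enumerate}
\end{lem}

\begin{proof}
The hypersurface $\overline B$ is normal, since its singular locus $\{x_1=x_2=x_3=0\}$ has codimension two.
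Hence the quotients $A$ and $B$ are both normal.
The action of $G$ is free outside the $x_1$-axis, which meets $\overline B$ only at the origin.
So in both cases the quotient map $\pi\colon\overline X\to X$ is \'etale in codimension one.

The canonical sheaf of $\overline X$ is generated by $\eta:=dx_1\wedge\dots\wedge dx_N$ if $X=A$, and by the residue $\eta:=dx_2\wedge\dots\wedge dx_N/(3x_1^2)$ if $X=B$.
In both cases $\pi^*\theta_X=3^N(x_1\cdots x_N)^2\eta$, and therefore
\[
\dv_X(\theta_X)=\tfrac23\dv_X(y_1\cdots y_N).
\]
Thus $3K_X$ is Cartier, and (1) follows from \eqref{eq:def}.

The functions $x_1$ and $x_3x_j$ for $j\ne1,3$ are $G$-invariant, so their orders $w_1$ and $w_3+w_j$ along $E$ are integers.
If $w_3\in\mathbb Z$, then all the $w_j$ are integers.
Otherwise $(w_1,w_2,w_3)\equiv\pm\bigl(0,\frac13,\frac23\bigr)$ modulo $\mathbb Z^3$.
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
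We start with (1).
Give $x_1,\dots,x_N$ the degrees $1,\frac13,\frac23,\frac13,\dots,\frac13$.
A monomial is $G$-invariant exactly when its degree is an integer, and $x_1\in R^G$ has degree one.
Lemma \ref{lem:pole}(2) therefore provides a divisor $E$ over $A$ with center $x_0$ such that $w_j=\deg x_j$ and $1+\ord_E(\theta_A)=3|w|$.
The terms $y_1,y_2,y_3$ of $f$ have orders $3,1,2$, so $\ord_E(f)=1$.
By Lemma \ref{lem:w}(1),
\[
\mld_{x_0}(A,B)\le a_E(A)-\ord_E(f)=|w|-1=1+\frac n3.
\]

We turn to (2).
Let $E$ be any divisor over $B$ with center $x_0$.
Since $y_1+y_2+y_3=0$ on $B$, two of $w_1,w_2,w_3$ coincide.
By Lemma \ref{lem:w}(2), all the $w_j$ are positive integers.
Choose $i\in\{1,2,3\}$ with $w_i=\min\{w_1,w_2,w_3\}$.
The relation $dy_1+dy_2+dy_3=0$ shows that $\theta_B=\pm\bigwedge_{j\ne i}dy_j$.
Lemmas \ref{lem:pole}(1) and \ref{lem:w}(1) now give
\[
a_E(B)\ge3\sum_{j\ne i}w_j-2|w|=|w|-3w_i\ge w_4+\dots+w_N\ge n.
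\]
To see that $n$ is attained, apply Lemma \ref{lem:pole}(2) to $R^G/(f)$, graded by $\deg x_j=1$ for all $j$.
The resulting divisor has $w_1=\dots=w_N=1$ and $a_E(B)=3(N-1)-2N=n$.

Finally, $A$ is normal and $\mathbb Q$-Gorenstein, and $B=\dv_A(f)$ is a normal prime Cartier divisor.
So the hypotheses of Conjecture \ref{conj:PIA} are satisfied, and (3) follows because $1+\frac n3<n$ for $n\ge2$.
\end{proof}

\begin{rmk}\label{rmk:Newton}
The quantity $|w|-3w_i$ is the weight of $x_1\cdots x_N$ minus the weight of $f$.
It is familiar from Reid's toric treatment of hyperquotient singularities \cite[Section 4]{Rei87}.
Ambro \cite{Amb03} used toric resolutions to compute minimal log discrepancies of non-degenerate hypersurfaces from such weights, and Esser, Liu and Wang \cite{ELW24} gave a method for quotients of non-degenerate hypersurfaces.
None of these results is used above.
\end{rmk}

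\appendix

\section{The exact value of $\mld_{x_0}(A_n,B_n)$}\label{section:exact}

In \cite[Appendix A]{NS24}, the formula
\[
\mld_{x_0}(A,B)=\min\Bigl\{n,\ 1+\frac n3\Bigr\}
\]
is obtained by applying precise inversion of adjunction for quotient singularities twice on a blow-up.
It also follows from our two lemmas.

Let $E$ be a divisor over $A$ with center $x_0$, and choose $i\in\{1,2,3\}$ with $w_i=\min\{w_1,w_2,w_3\}$.
Since $\theta_A=\pm\,df\wedge\bigwedge_{j\ne i}dy_j$, Lemmas \ref{lem:pole}(1) and \ref{lem:w}(1) give
\[
a_E(A,B)=a_E(A)-\ord_E(f)\ge|w|-3w_i=\sum_{j=1}^3(w_j-w_i)+\sum_{j=4}^Nw_j.
\]
If all the $w_j$ are integers, this is at least $n$.
Otherwise $w_1,w_2,w_3$ are distinct elements of $\frac13\mathbb Z$ by Lemma \ref{lem:w}(2), and it is at least $\frac13+\frac23+\frac n3=1+\frac n3$.

The value $1+\frac n3$ is attained by the divisor in the proof of Theorem \ref{thm:main}(1).
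For the value $n$, apply Lemma \ref{lem:pole}(2) to $R^G$ with $\deg x_j=1$ for all $j$.
The resulting divisor satisfies $a_E(A,B)=3N-2N-3=n$, which proves the formula.

\end{document}
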